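\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\all}[2]{\mathsf{all}\ #1\ #2}
\newcommand{\some}[2]{\mathsf{some}\ #1\ #2}
\newcommand{\no}[2]{\mathsf{no}\ #1\ #2}
\newcommand{\at}[2]{(#1\ \mathsf{all}\ #2)}
\newcommand{\st}[2]{(#1\ \mathsf{some}\ #2)}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PTIME}{\textsc{PTime}}
\newcommand{\NP}{\textsc{NP}}
\newcommand{\CONP}{\textsc{coNP}}
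\newcommand{\EXPTIME}{\textsc{ExpTime}}

\title{A Classification of Relational Syllogistic Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the extensions of the smallest relational syllogistic logic by quantified objects, by Boolean term formers, and by arbitrary sentence formers whose truth depends on a Venn diagram. Each has a consequence relation which is in \PTIME, \CONP\ complete, or \EXPTIME\ complete. A decidable semantic condition tells exactly which of them have a finite proof system with the subterm property, when auxiliary sentence formers are allowed. In contrast, it is undecidable whether such a logic has a finite proof system in its own syntax, even among the logics which meet that condition.
\end{abstract}

\tableofcontents

\section{Introduction}

Three logics of Kruckman and Moss~\cite{KM} illustrate our subject. The terms of $\LL_1$ are built from nouns by the operation $\at{r}{x}$, as in ``sees all dogs'', and its sentences have the form $(\all{x}{y})$. Three rules axiomatize it. Adding the sentences $(\some{x}{y})$ gives $\LL_2$, which no finite set of rules axiomatizes. Adding next the four-place sentences
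\[
(\all{a}{b})\lor(\some{x}{y})
\]
gives $\LL_2^+$. Now finitely many rules suffice again, and they decide consequence in polynomial time. Other small additions to $\LL_1$ make consequence \CONP\ hard or \EXPTIME\ hard.

Kruckman and Moss treat eight logics and some of their extensions one at a time, and they ask for a general theory of which logics have finite proof systems. We take up this problem for an infinite family containing their eight logics. There are two questions, according to whether the rules may use new kinds of sentences, and the answers are quite different.

\subsection{The syntax and semantics of Venn logics}

We have infinitely many \emph{nouns}, and for each $n\geq1$ infinitely many \emph{verbs} taking $n$ objects. A \emph{model} $\MM$ has a domain $M$, possibly empty. It interprets nouns as subsets of $M$, and verbs with $n$ objects as subsets of $M^{n+1}$. The available term formers are the Boolean operations on sets, together with
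\begin{align*}
\sem{r\ \mathsf{all}\ x_1\cdots x_n}&=\{m:\{m\}\times\sem{x_1}\times\dots\times\sem{x_n}\text{ is contained in }\sem r\},\\
\sem{r\ \mathsf{some}\ x_1\cdots x_n}&=\{m:\{m\}\times\sem{x_1}\times\dots\times\sem{x_n}\text{ meets }\sem r\}.
\end{align*}
A \emph{template} is a term built from term variables and verb variables.

Given terms $t_1,\dots,t_n$, the \emph{type} of an element is the vector in $\{0,1\}^n$ recording which sets $\sem{t_i}$ contain it. The \emph{diagram} of $\bar t$ in $\MM$ is the set of types of all elements. It lists the inhabited regions of the Venn diagram. A \emph{Venn former} is specified by templates $t_1,\dots,t_n$, with $n\geq 1$, and a set $R$ of diagrams. Its sentences arise by substituting terms and verbs for the variables. Such a sentence is true when the diagram of the resulting terms belongs to $R$. Thus a Venn former can state any property of its terms which is expressible in monadic first-order logic without equality.

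\begin{definition}
A \emph{Venn logic} has finitely many term formers, including $\at{r}{x}$, and finitely many Venn formers, including $(\all{x}{y})$.
\end{definition}

The logics $\LL_1,\dots,\LL_{5.5}$ and $\LL_2^+$ of~\cite{KM} are Venn logics. A \emph{theory} is a finite set of sentences, and $\Gamma\models\phi$ means that $\phi$ holds in all models of $\Gamma$. We usually write $x\subseteq y$ for $(\all{x}{y})$, and $x\equiv y$ for the two inclusions together. We omit semantic brackets when the model is clear.

\begin{figure}[t]
\centering\small
\begin{tabular}{|c||l|l|l|}
\hline
rank & what premises can force & complexity & examples from \cite{KM}\\
\hline\hline
1 & no choices & in \PTIME & $\LL_1,\LL_2,\LL_2^+$\\
\hline
2 & a choice for the whole model & \CONP\ complete & $\LL_3,\LL_{3.5}$\\
\hline
3 & a choice for each element & \EXPTIME\ complete & $\LL_4,\LL_{4.5},\LL_5,\LL_{5.5}$\\
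\hline
\end{tabular}
\caption{The three kinds of Venn logic. Definition~\ref{def-rank} makes the second column precise.\label{chart}}
\end{figure}

\subsection{Related work}

Individual relational syllogistic logics were studied by McAllester and Givan~\cite{MG}, by Pratt-Hartmann and Moss~\cite{PHM}, and in~\cite{KM}. Pratt-Hartmann~\cite{PH} first showed that enlarging the syntax can restore a finite proof system.

Without verbs, Venn formers are the relations of set constraint satisfaction. Bodirsky and Hils~\cite{BH} found a maximal tractable class of these. The two closure conditions behind our ranks correspond to their operations $i$ and $e$. Bodirsky and Bodor~\cite{BB} proved a dichotomy for the first-order expansions of the basic relations of RCC5. These problems all lie in \NP. Besides verbs and nested terms, we must deal with a negated conclusion, which need not be expressible by premises. It is an alien constraint in the sense of~\cite{JLO}.

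Several of our methods have precedents. Deriving hardness from a forced disjunction is familiar from description logic~\cite{BBL} and from combinations of theories~\cite{BG}. Section~\ref{sec-upper} uses type elimination~\cite{Pratt} and a version of the canonical Datalog program~\cite{FV,BD}. Monotone circuits were used to limit rule systems in~\cite{ACY}. Undecidability of a finite basis problem is known for finite algebras~\cite{McK}; our reduction starts instead from a theorem of Degtyarev and Voronkov~\cite{DV}. The canonical model and the theories $\Gamma_h$ of Section~\ref{sec-undec} adapt constructions in Section~2 of~\cite{KM}.

\subsection{Proof systems and auxiliary systems}

Following~\cite{KM}, a \emph{syllogistic proof system} is a finite set of schematic rules, each having finitely many premises. Proofs are trees of substitution instances, and no assumptions are withdrawn. A sound system is \emph{boundedly complete} if there is a polynomial-time function $f$ on finite sets of sentences such that, whenever $\Gamma\models\phi$, some proof of $\phi$ from $\Gamma$ lies within $f(\Gamma\cup\{\phi\})$. Consequence is then in \PTIME~\cite{McA,KM}. The bound $f$ is \emph{monotone} if it preserves inclusion. The bounds used for $\LL_1$ and $\LL_2^+$ in~\cite{KM} are monotone.

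An \emph{auxiliary system} for $\LL$ is a sound syllogistic proof system, in any language extending $\LL$, which proves all consequences $\Gamma\models\phi$ of $\LL$. The larger language may have new term and sentence formers with arbitrary semantics. Bounded completeness is again required only for $\Gamma$ and $\phi$ in $\LL$. The system has the \emph{subterm property} if it adds only finitely many Venn formers, and its proofs need only $\Gamma$, $\phi$, and the new formers applied to subterms of $\Gamma\cup\{\phi\}$.

\subsection{Example: Verbs can express conditionals}\label{sec-cond}

The following observation drives the classification. For new verbs $r$ and $s$, consider
\begin{equation}\label{eq-gate}
u\subseteq\at{s}{\at{r}{x}},\qquad \at{s}{\at{r}{y}}\subseteq v .
\end{equation}
Each verb reverses inclusions. So in a model of (\ref{eq-gate}), $x\subseteq y$ implies $u\subseteq v$. Conversely, a model of this implication expands to a model of (\ref{eq-gate}). We may assume $M\neq\emptyset$. Take $r=M\times y$ and $s=u\times\at{r}{x}$. If $x\subseteq y$, both nested terms denote $u$. Otherwise they denote $M$ and $\emptyset$, respectively.

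We can express a longer conditional
\begin{equation}\label{eq-cond}
x_1\subseteq y_1\land\dots\land x_n\subseteq y_n\ \to\ u\subseteq v
\end{equation}
by the conditionals $x_i\subseteq y_i\to w_{i-1}\subseteq w_i$, where $w_0=u$, $w_n=v$, and the other $w_i$ are new nouns. To expand a model of (\ref{eq-cond}), let $j$ index a false hypothesis if there is one, and let $j=1$ otherwise. Then put $w_i=u$ for $i<j$ and $w_i=v$ for $i\geq j$.

\subsection{Results}

Section~\ref{sec-rank} assigns to each Venn logic a \emph{rank}, which is $1$, $2$, or $3$. The definition is semantic. Figure~\ref{chart} gives an overview.

\begin{theorem}\label{thm-tri}
The consequence relation of a Venn logic is in \PTIME\ if the rank is $1$, \CONP\ complete if the rank is $2$, and \EXPTIME\ complete if the rank is $3$.
\end{theorem}

The rank also accounts for the proof theory, with no assumption about complexity classes.

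\begin{theorem}\label{thm-aux}
For a Venn logic $\LL$, the following are equivalent.
\begin{enumerate}[(1)]
\item $\LL$ has rank $1$.
\item $\LL$ has an auxiliary system with the subterm property.
\item $\LL$ has a boundedly complete auxiliary system with a monotone bound.
\end{enumerate}
Given the formers of $\LL$, one can decide whether these conditions hold, and if so compute the system in (2).
\end{theorem}

So if $\mathrm{P}\neq\mathrm{NP}$, every tractable Venn logic is tractable for the same reason as $\LL_2$: finitely many new sentence formers and rules account for all of its inferences. On the other hand, there is no effective criterion for when the new formers can be avoided.

\begin{theorem}\label{thm-undec}
It is undecidable whether a given Venn logic of rank $1$ has a sound and complete syllogistic proof system in its own language. The same holds for boundedly complete systems.
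\end{theorem}

Our last result shows that the trichotomy depends on having the sentences $(\all{x}{y})$. By Ladner's theorem~\cite{Ladner}, it gives logics of intermediate complexity if $\mathrm{P}\neq\mathrm{NP}$.

\begin{theorem}\label{thm-noall}
If we drop the requirement that $(\all{x}{y})$ be among the formers, then every problem in \NP\ is polynomial-time Turing equivalent to the consequence relation of one of the resulting logics.
\end{theorem}

\section{The rank of a logic}\label{sec-rank}

Until the end of Section~\ref{sec-upper}, we work in a fixed Venn logic $\LL$.

\subsection{Gluing models}

\begin{lemma}[Gluing]\label{lem-glue}
Let $\MM_1$ and $\MM_2$ be models whose vocabularies share only the nouns $\bar p$, and which give $\bar p$ the same diagram. Then there is a model in which, for $i=1,2$, every tuple of terms in the vocabulary of $\MM_i$ has the same diagram as in $\MM_i$.
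\end{lemma}
\begin{proof}
Take the pairs in $M_1\times M_2$ whose components have the same type on $\bar p$. Both projections are surjective. Interpret each noun and verb by its inverse image under the appropriate projection; the two choices agree on $\bar p$. Every term former commutes with inverse images under a surjection.
\end{proof}

Fix a sentence former, to be used for conclusions. Let $\phi$ be its instance with distinct nouns and verbs in place of the variables. List all subterms of $\phi$ as $t_1,\dots,t_m$. Let $N$ be the set of diagrams which $\bar t$ has in models where $\phi$ is false. Reserve new nouns $c_1,\dots,c_m$. A \emph{$\tau$-model} is a model in which $\bar c$ has diagram $\tau$. A theory is \emph{$\tau$-consistent} if it has a $\tau$-model, and \emph{$N$-consistent} if it is $\tau$-consistent for some $\tau\in N$.

\begin{lemma}\label{lem-concl}
\begin{enumerate}[(1)]
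\item Let $\phi'$ be any instance of the former, with $\bar t'$ corresponding to $\bar t$. Suppose no $c_i$ occurs in $\Gamma$ or $\phi'$. Then $\Gamma\not\models\phi'$ iff $\Gamma\cup\{c_i\equiv t_i':i\leq m\}$ is $N$-consistent.
\item Suppose $\Gamma$ shares no noun or verb with $\phi$. Then $\Gamma$ is $N$-consistent iff $\Gamma\cup\{c_i\equiv t_i:i\leq m\}\not\models\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every diagram of $\bar t'$ is a diagram of $\bar t$ in some model, and it determines the truth value of the sentence. This gives (1), and (2) from right to left. For the other direction, glue a $\tau$-model of $\Gamma$ to a $\tau$-model in which $c_i\equiv t_i$ for all $i$ and $\phi$ is false.
\end{proof}

\subsection{Generic diagrams and the three ranks}

For $\sigma,\tau\in N$, write $\sigma\preceq\tau$ if every $\sigma$-consistent theory is $\tau$-consistent. Call $\tau$ \emph{generic} if it is maximal in this finite preorder. A theory is $N$-consistent iff it is $\tau$-consistent for some generic $\tau$.

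There are four \emph{collapsed} models. In these, all nouns denote one set $Y$, and all verbs with $n$ objects denote $Y^{n+1}$, where $(M,Y)$ is one of
\[
(\emptyset,\emptyset),\qquad(\{0\},\emptyset),\qquad(\{0\},\{0\}),\qquad(\{0,1\},\{0\}).
\]
Call $\tau$ \emph{trivial} if every $\tau$-consistent theory holds in a collapsed $\tau$-model.

The relation \emph{defined} by a theory on nouns $(\bar c,\bar x)$ is the set of diagrams of this tuple in its models. Keeping only the members which restrict to $\tau$ on $\bar c$ gives the \emph{$\tau$-part} of the relation. A \emph{$\tau$-relation} is the $\tau$-part of a relation defined by some theory. We order its members by inclusion. A diagram of $(\bar c,\bar x)$ is \emph{closed} if, whenever it contains types $\eps$ and $\eps'$ which agree on $\bar c$, it contains their coordinatewise meet $\eps\land\eps'$.

\begin{definition}\label{def-rank}
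Let $\tau$ be generic. If $\tau$ is trivial, its rank is $1$. Otherwise its rank is
\begin{itemize}
\item $3$, if some $\tau$-relation has a maximal member which is not closed;
\item $2$, if the rank is not $3$, and some $\tau$-relation has two maximal members;
\item $1$, if every nonempty $\tau$-relation has a greatest member, and this member is closed.
\end{itemize}
The \emph{rank} of $\LL$ is the largest rank of a generic diagram of any of its sentence formers.
\end{definition}

A condition on nouns $\bar x$ is \emph{expressible over $\tau$} if the diagrams of $(\bar c,\bar x)$ which satisfy it and restrict to $\tau$ form a $\tau$-relation. We allow such conditions in theories as abbreviations. Each occurrence stands for a copy of the defining theory with new auxiliary nouns and verbs. Copies always share $\bar c$. By Lemma~\ref{lem-glue}, such a copy imposes exactly the stated condition on $\tau$-models. Conditionals (\ref{eq-cond}) are expressible over every $\tau$.

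Given a type $\eps$ on $\bar x$, we introduce \emph{markers} for $\eps$ by taking new nouns $p,q$ and the sentences
\[
p\subseteq x_i\quad(\eps_i=1),\qquad\qquad x_i\subseteq q\quad(\eps_i=0).
\]
Every element of $p\setminus q$ then has type $\eps$. If we interpret $p$ and $q$ as the evident intersection and union, then $p\setminus q$ contains all elements of that type.

\begin{lemma}\label{lem-isolate}
Let $\tau$ be generic and not trivial.
\begin{enumerate}[(1)]
\item The conditions $x\not\subseteq y$ and ``the type $\eps$ is realized'' are expressible over $\tau$.
\item Some $\tau$-consistent theory $\Theta$ is not $\sigma$-consistent for any other $\sigma\in N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a $\tau$-consistent theory $\Gamma_0$ which holds in no collapsed $\tau$-model. Let $T$ consist of $\bar c$ and the subterms of $\Gamma_0$. We claim that $\Gamma_0\cup\{t\equiv t':t,t'\in T\}$ is not $\tau$-consistent.

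Suppose that it has a $\tau$-model, in which these terms denote $X$. Take the collapsed model in which $Y$ has the same diagram as $X$. By induction, every term in $T$ denotes $Y$ there. This is immediate, except for a term $\at{r}{\bar x}$ when $Y=\emptyset$. In that case $X=\emptyset$, and the term denotes the whole domain, so both domains are empty. Hence the collapsed model is a $\tau$-model of $\Gamma_0$, a contradiction.

Write $\sigma\sim\tau$ if $\sigma\preceq\tau\preceq\sigma$. For any such $\sigma$, the theory $\Gamma_0$ has $\sigma$-models, and in each of them two terms of $T$ differ. So $\Gamma_0$, together with the conditionals $x\subseteq y\to t\subseteq t'$ for $t,t'\in T$, expresses $x\not\subseteq y$ over $\sigma$. Applying this to markers expresses that a type is realized. This proves (1), by the same theories for all $\sigma\sim\tau$.

The theory saying that $\bar c$ realizes every type in $\tau$ is $\tau$-consistent. It is therefore $\sigma$-consistent for $\sigma\sim\tau$, and so $\tau\subseteq\sigma$. Symmetrically, $\sigma\subseteq\tau$. Since $\tau$ is generic, it follows that $\tau\not\preceq\sigma$ for each $\sigma\neq\tau$ in $N$. Choose a witnessing theory for each such $\sigma$, and let $\Theta$ be the union of copies of them which share only $\bar c$.
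\end{proof}

\begin{example}
For the former $(\all{x}{y})$, no $\tau\in N$ is trivial, because $c_1$ and $c_2$ differ in it. If $\LL$ has complementation, let $x'$ name the complement of $x$. The greatest diagram of $(\bar c,x,x')$ contains $(\alpha,1,0)$ and $(\alpha,0,1)$ for $\alpha\in\tau$, but not $(\alpha,0,0)$. So the rank is $3$. This covers $\LL_4$ and $\LL_{4.5}$, whose complexity was not determined in~\cite{KM}.

If $\LL$ has $\st{r}{x}$, then each of $x\neq\emptyset$ and $\at{r}{x}\not\subseteq\st{r}{x}$ can hold in a $\tau$-model, but not both. So the rank is at least $2$. For $\LL_3$ and $\LL_{3.5}$, which add just this former to $\LL_1$ and $\LL_2$, it is exactly $2$. Indeed, in these logics $\MM\times\MM$ satisfies the same sentences as $\MM$, and its types are the meets of two types of $\MM$. If $\MM$ is a $\tau$-model of $\Theta$, then so is $\MM\times\MM$. Hence maximal diagrams are closed.
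\end{example}

\section{Ranks 2 and 3: Lower bounds}\label{sec-lower}

In this section, $\tau$ is generic and not trivial. By Lemmas~\ref{lem-isolate}(2) and~\ref{lem-concl}(2), adding a fixed theory to $\Gamma$ turns the statement ``$\Gamma$ is not $\tau$-consistent'' into a consequence with conclusion $\phi$. So it is enough to prove lower bounds for $\tau$-consistency. Propositional clauses will have at most three literals.

\subsection{\CONP\ hardness in rank 2}

\begin{proposition}\label{prop-np}
If $\tau$ has rank $2$, then $\tau$-consistency is \NP\ hard.
\end{proposition}
\begin{proof}
Take a nonempty $\tau$-relation $\RR$ with no greatest member. Let $Z$ be a minimal subset of $\bigcup\RR$ which is contained in no member of $\RR$. It has two distinct elements $\eps_0$ and $\eps_1$. To a theory defining $\RR$, add that the other types in $Z$ are realized, and add markers $p_i,q_i$ for $\eps_i$. Call the result $B$. Every $\tau$-model of $B$ satisfies $p_0\subseteq q_0$ or $p_1\subseteq q_1$. By minimality of $Z$, each of these inclusions fails in some $\tau$-model of $B$.

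Given a set $F$ of clauses, take a copy of $B$ for each variable, and associate its two inclusions with the two literals of that variable. Add $u\not\subseteq v$, for new nouns $u,v$. For each clause, add the conditional from the inclusions of its literals to $u\subseteq v$.

In a $\tau$-model, call a literal true if its inclusion fails. Opposite literals are never both true, and each clause has a true literal. So $F$ is satisfiable. Conversely, given a satisfying assignment, choose for each variable a model of $B$ in which the inclusion of the true literal fails. Glue these to a model of $u\not\subseteq v$. Every conditional has a false hypothesis.
\end{proof}

\subsection{\EXPTIME\ hardness in rank 3}

Global consequence in the basic modal logic is \EXPTIME\ hard~\cite{FL,Spaan}. Naming subformulas gives the following \EXPTIME\ hard problem. We are given letters $x_1,\dots,x_n$, clauses in them, and equivalences $x_i\leftrightarrow\Box\neg x_j$. We ask for a Kripke model in which the clauses and equivalences hold everywhere, and $x_1$ holds somewhere. Note that if $r$ is the complement of the accessibility relation, then $\Box\neg x_j$ defines $\at{r}{x_j}$.

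\begin{proposition}\label{prop-exp}
If $\tau$ has rank $3$, then $\tau$-consistency is \EXPTIME\ hard.
\end{proposition}
\begin{proof}
Let $D$ be a maximal member of a $\tau$-relation which is not closed. By requiring all its types to be realized, we get a theory $\Delta$ whose $\tau$-relation on a tuple $\bar z$, extending $\bar c$, is $\{D\}$. Choose $\eps,\eps'\in D$ which agree on $\bar c$, with $\mu=\eps\land\eps'\notin D$. Fix a $\tau$-model $\mathcal G$ of $\Delta$, and elements $e,e'$ of these two types.

Let $\mathrm{Cov}(p,q,q')$ consist of a new copy of $\Delta$ and the sentences
\[
p\subseteq z_i\quad(\mu_i=1),\qquad z_i\subseteq q\quad(\eps_i=0),\qquad z_i\subseteq q'\quad(\eps'_i=0).
\]
Its $\tau$-models satisfy $p\subseteq q\cup q'$, since a counterexample would have type $\mu$. In $\mathcal G$, interpret $p,q,q'$ as the evident intersection and unions. Then $e\in p\setminus q$ and $e'\in p\setminus q'$.

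\begin{claim}
The condition $u\cap u'\subseteq v$ is expressible over $\tau$.
\end{claim}
\begin{proof}
Take $\mathrm{Cov}(p,q,q')$ on new nouns, a new verb $s$, and
\[
u\subseteq\at{s}{q},\qquad u'\subseteq\at{s}{q'},\qquad\at{s}{p}\subseteq v.
\]
These imply the condition. Conversely, glue a model of the condition to $\mathcal G$, and put $s=(u\times q)\cup(u'\times q')$. Neither $q$ nor $q'$ contains $p$, so $\at{s}{p}$ is $u\cap u'$.
\end{proof}

Intersections of three nouns are handled with an intermediate noun. Given an instance of the modal problem, form the following theory in new symbols:
\begin{enumerate}[(i)]
\item $x_1\not\subseteq b$ and $a\subseteq\at{r}{b}$.
\item For each $i$: $\mathrm{Cov}(a,q_i,q'_i)$, \ $a\cap q_i\subseteq x_i$, \ $a\cap q_i'\subseteq x_i'$, \ $x_i\cap x_i'\subseteq b$, \ $x_i\subseteq a$.
\item For each clause: the nouns for the opposites of its literals have intersection contained in $b$. Here $x_i'$ is the noun for $\neg x_i$.
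\item For each $x_i\leftrightarrow\Box\neg x_j$: \ $x_i\subseteq\at{r}{x_j}$ and $a\cap\at{r}{x_j}\subseteq x_i$.
\end{enumerate}

In a $\tau$-model, put $W=a\setminus b$. By (ii), each element of $W$ lies in exactly one of $x_i$ and $x_i'$. So the clauses hold on $W$, and $x_1$ meets $W$. An element of $W$ is $r$-related to everything in $b$. Hence it belongs to $\at{r}{x_j}$ iff it is $r$-related to everything in $x_j\cap W$. By (iv), the set $W$ with the complement of $r$ is the required Kripke model.

Conversely, let $W$ be such a Kripke model. Take as domain all tuples $(g_1,\dots,g_n,w)$, where $w\in W$ and the $g_i$ are elements of $\mathcal G$ with a common type on $\bar c$. Interpret the $i$th copy of $\Delta$, and $q_i$ and $q_i'$, by inverse images under the $i$th projection. Let $a$ consist of the tuples such that, for all $i$, we have $g_i=e'$ if $x_i$ holds at $w$, and $g_i=e$ otherwise. The last projection is a bijection from $a$ to $W$. Use it to transfer to $a$ the letters $x_i$ and the complement $r$ of the accessibility relation. Put $x_i'=a\setminus x_i$ and $b=\emptyset$. Since $e\notin q$ and $e'\notin q'$, this $\tau$-model satisfies (i)--(iv).
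\end{proof}

\subsection{No auxiliary system with a monotone bound}

We use the following theorem of Razborov~\cite{Razborov}; see also~\cite{AB}. For a suitable function $k=k(n)$, no monotone circuits of polynomial size accept all $k$-cliques and reject all $(k-1)$-colorable graphs on $n$ vertices.

\begin{proposition}\label{prop-mono}
A logic of rank $2$ or $3$ has no boundedly complete auxiliary system with a monotone bound.
\end{proposition}
\begin{proof}
Both reductions above treat clauses one at a time. (In the second, use no equivalences, and let $x_1$ occur in no clause.) So for clauses $C$ in $n$ variables, we have theories $\Gamma_*$ and $\Gamma_C$, of polynomial total size, such that
\[
\Gamma_*\cup\bigcup_{C\in F}\Gamma_C\models\phi\quad\text{iff}\quad F\text{ is unsatisfiable}.
\]
Suppose there is a system with monotone bound $f$. Apply $f$ to the union of $\{\phi\}$ and all these theories, obtaining a set $A$ of polynomial size. By soundness and monotonicity, the displayed consequence holds iff it has a proof within $A$. There are polynomially many rule instances within $A$, and $|A|$ rounds of applying them suffice. So unsatisfiability of $F$ has monotone circuits of polynomial size, with one input for each clause.

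Colorability with $k-1$ colors is expressed by fixed clauses saying that each vertex has a color, together with clauses for each edge saying that its ends share none. Replacing the inputs of our circuit by constants and edge variables contradicts Razborov's theorem.
\end{proof}

\section{Upper bounds and completeness}\label{sec-upper}

A \emph{definition} of a noun $p$ is a pair of sentences $p\equiv t$, where $t$ is a noun, or a term former applied to nouns. A \emph{flat} theory has an acyclic set of definitions, at most one per noun. Its other sentences are \emph{assertions}. These have nouns in place of their term variables, and each of their subterms is named by a noun through the definitions. The \emph{scope} of a definition consists of its nouns, and the scope of an assertion consists of the names of its subterms.

Naming all subterms converts any theory to a flat one in polynomial time, preserving $\tau$-consistency. In the situation of Lemma~\ref{lem-concl}(1), we define $c_i$ to be the name of $t_i'$.

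Fix $k\geq2$ bounding the number of subterms of each sentence former, and exceeding the arity of each term former. Put $\ell=k(k+2+2^{mk})$. Let $\Gamma$ be flat, and let $X$ consist of $\bar c$ and the nouns of $\Gamma$. A \emph{window} is a subset of $X$ containing $\bar c$ and at most $\ell$ other nouns. It is \emph{small} if it has at most $k$ other nouns. For a window $Y$, let $\Gamma_Y$ consist of the definitions and assertions with scope in $Y$. This is a \emph{local theory}: a flat theory with at most $\ell$ nouns besides $\bar c$. Up to renaming, there are finitely many local theories.

\subsection{\EXPTIME\ decidability in all ranks}

Let $\eps,\delta_1,\dots,\delta_n$ be types on $X$. Say that $\bar\delta$ \emph{lies in} $\bar q$ if $\delta_j(q_j)=1$ for all $j$. The tuple $(\eps,\bar\delta)$ is \emph{required} for $r$ if there is a definition $p\equiv\at{r}{\bar q}$ with $\eps(p)=1$ and $\bar\delta$ in $\bar q$. It is \emph{prohibited} for $r$ if there is a definition $p\equiv\st{r}{\bar q}$ with $\eps(p)=0$ and $\bar\delta$ in $\bar q$. A set $P$ of types is \emph{coherent} if the following hold, with all types ranging over $P$.
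\begin{enumerate}[(a)]
\item No tuple is both required and prohibited for a verb.
\item If $p\equiv\at{r}{\bar q}$ is a definition and $\eps(p)=0$, then for some $\bar\delta$ in $\bar q$, the tuple $(\eps,\bar\delta)$ is not required for $r$.
\item If $p\equiv\st{r}{\bar q}$ is a definition and $\eps(p)=1$, then for some $\bar\delta$ in $\bar q$, the tuple $(\eps,\bar\delta)$ is not prohibited for $r$.
\end{enumerate}
In a model of $\Gamma$, elements whose types form a required tuple are related by $r$, and elements whose types form a prohibited tuple are not. So the diagram of $X$ is coherent.

\begin{lemma}[Truth Lemma]\label{lem-truth}
Every coherent set $P$ is the diagram of $X$ in a model of the definitions in $\Gamma$ which involve verbs.
\end{lemma}
\begin{proof}
Take the domain $P\times\{0,1\}$, and put $(\eps,i)$ in $p$ iff $\eps(p)=1$. Let $r$ hold of a tuple if its types are required, or if they are not prohibited and its first object has second coordinate $1$. By (a), $r$ holds of all required tuples and of no prohibited ones. This gives one inclusion of each definition. For the other, use the witnesses from (b) with second coordinate $0$, and those from (c) with second coordinate $1$.
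\end{proof}

Whether this model satisfies the rest of $\Gamma$ can be read from the restrictions of $P$ to small windows.

\begin{proposition}\label{prop-upper}
For every $\tau$, the $\tau$-consistency problem is in \EXPTIME.
\end{proposition}
\begin{proof}
There are exponentially many ways to choose a diagram $D_Y$ for each small window $Y$. Consider each choice with $D_{\bar c}=\tau$ which satisfies the assertions and the definitions without verbs. Start with all types on $X$ whose restrictions belong to the chosen diagrams. Remove $\eps$ if there are definitions $p\equiv\at{r}{\bar q}$ and $p'\equiv\st{r}{\bar q'}$ such that $\eps(p)=1$, $\eps(p')=0$, and each $q_j$ meets $q_j'$ in the diagram chosen for $\bar c,q_j,q_j'$. This ensures (a). Then repeatedly remove types violating (b) or (c). Accept if the remaining set restricts onto every $D_Y$.

In that case, Lemma~\ref{lem-truth} gives a $\tau$-model. Conversely, if the $D_Y$ come from a model, then no type realized in it is ever removed.
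\end{proof}

This procedure is effective in $\LL$, and any tuple of nouns can take the place of $\bar c$. So we can compute the relations defined by local theories.

\subsection{\CONP\ decidability in ranks 1 and 2}

\begin{lemma}\label{lem-local}
Suppose that each window $Y$ is given a closed diagram $D_Y$, which is the diagram of $Y$ in some model of $\Gamma_Y$. Suppose that $D_Z$ restricts to $D_Y$ whenever $Y\subseteq Z$, and that $D_{\bar c}=\tau$. Then $\Gamma$ is $\tau$-consistent.
\end{lemma}
\begin{proof}
For a small window $Y$ and $\eps\in D_Y$, define a type $\eps^*$ on $X$ as follows: $\eps^*(p)=1$ iff every extension of $\eps$ in $D_{Y\cup\{p\}}$ has value $1$ at $p$. We say that $\eps^*$ is \emph{generated on} $Y$. For any window $Z\supseteq Y$, the extensions of $\eps$ in $D_Z$ form a nonempty set which is closed under meets. Since the diagrams are compatible,
\begin{equation}\label{eq-least}
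\text{the restriction of $\eps^*$ to $Z$ is the least extension of $\eps$ in $D_Z$.}
\end{equation}
Let $P$ be the set of all generated types. Applying (\ref{eq-least}) to unions of two small windows shows that $P$ restricts to $D_Y$ on each small window $Y$. By Lemma~\ref{lem-truth}, it remains to prove that $P$ is coherent.

Suppose that (a) fails. Take a window $Z$ containing the scopes of the two definitions involved, and the windows on which the types of the tuple are generated. By (\ref{eq-least}), a model of $\Gamma_Z$ realizes the restrictions of these types. The realizing elements would be both related and unrelated by $r$.

Suppose that (b) fails for $\eps\in P$ and $p\equiv\at{r}{\bar q}$. Consider the tuples $\bar\delta$ in $\bar q$ such that each $\delta_j$ is generated on the window $\bar c,q_j$. There are at most $2^{mk}$ of them. Each $(\eps,\bar\delta)$ is required by some definition. Take a window $Z$ containing the scope of one such definition for each $\bar\delta$, the scope of the definition of $p$, and the window on which $\eps$ is generated. Our choice of $\ell$ allows this.

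In a model of $\Gamma_Z$ with diagram $D_Z$, take an element $e$ whose type is the restriction of $\eps$. Let $\bar e$ be any tuple in $q_1\times\dots\times q_n$. By (\ref{eq-least}), its types lie coordinatewise above the restrictions of one of our tuples $\bar\delta$. The definition chosen for $\bar\delta$ therefore forces $(e,\bar e)\in r$. So $e\in p$, contradicting $\eps(p)=0$.

If (c) fails, the same argument, with definitions which prohibit the tuples, shows that $(e,\bar e)\notin r$ for all $\bar e$. This contradicts $\eps(p)=1$.
\end{proof}

\begin{proposition}\label{prop-npupper}
If $\tau$ is generic of rank at most $2$, then $\tau$-consistency is in \NP.
\end{proposition}
\begin{proof}
If $\tau$ is trivial, check the collapsed $\tau$-models. Otherwise, guess a family as in Lemma~\ref{lem-local}. It has polynomial size and is checked against a fixed finite table. If $\Gamma$ is $\tau$-consistent, such a family exists: take a maximal member of the $\tau$-relation which $\Gamma$ defines on $X$. It is closed, and so are its restrictions to windows.
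\end{proof}

\subsection{Completeness and \PTIME\ decidability in rank 1}

For sets of diagrams $\RR$ on $Y$ and $\RR'$ on $Y'$, let
\[
\RR\ltimes\RR'=\{D\in\RR:\text{some $D'\in\RR'$ has the same restriction to $Y\cap Y'$}\}.
\]
The \emph{narrow relations} form the least family which contains the relations defined by local theories, and is closed under $\ltimes$ and under renaming nouns outside $\bar c$. Each is a relation on $\bar c$ and at most $\ell$ other nouns. Up to renaming, there are finitely many, and they can be computed. By Lemma~\ref{lem-glue}, each is defined by some theory.

Call $\tau\in N$ \emph{good} if the $\tau$-part of each narrow relation is empty or has a greatest member which is closed. Call $\sigma\in N$ \emph{covered} if one of the following holds.
\begin{enumerate}[(A)]
\item For some good $\tau\in N$, every narrow relation with nonempty $\sigma$-part has nonempty $\tau$-part.
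\item Some collapsed model, giving $\bar c$ a diagram in $N$, satisfies every $\sigma$-consistent local theory.
\end{enumerate}
Whether $\sigma$ is covered is decidable.

\begin{lemma}\label{lem-covered}
If $\LL$ has rank $1$, then every $\sigma\in N$ is covered.
\end{lemma}
\begin{proof}
Take a generic $\tau\succeq\sigma$. If $\tau$ is not trivial, it witnesses (A). Suppose that $\tau$ is trivial and (B) fails. For each collapsed $\tau$-model, take a $\sigma$-consistent theory which it falsifies. The union of copies of these theories, sharing only $\bar c$, is $\sigma$-consistent and hence $\tau$-consistent. Renaming does not affect truth in a collapsed model. So the union holds in no collapsed $\tau$-model, contradicting triviality.
\end{proof}

\paragraph{The proof system}
Add a Venn former for each narrow relation, and take the following rules.
\begin{enumerate}[(R1)]
\item For each local theory on $Y$, defining the relation $\RR$, infer $\RR(Y)$ from its assertions. In this rule, the undefined nouns and the verbs become variables, and the defined nouns are replaced by the templates obtained by unfolding their definitions.
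\item From $\RR(Y)$ and $\RR'(Y')$, infer $(\RR\ltimes\RR')(Y)$. Here all nouns become variables.
\item If $\RR$ is a narrow relation on $\bar c$ which is disjoint from $N$, infer $\phi$ from $\RR(\bar t)$. Here the nouns and verbs of $\phi$ become variables.
\end{enumerate}
These are finitely many sound rules. We take them for each sentence former of $\LL$.

\begin{lemma}[Completeness]\label{lem-complete}
Suppose that for each sentence former, every $\sigma\in N$ is covered. Then these rules form an auxiliary system with the subterm property, and consequence is in \PTIME.
\end{lemma}
\begin{proof}
Given premises and a conclusion $\phi'$, let $\Gamma$ be the flat form of the theory in Lemma~\ref{lem-concl}(1). For each window $Y$, start with the relation $\RR_Y$ defined by $\Gamma_Y$. Replace $\RR_Y$ by $\RR_Y\ltimes\RR_{Y'}$ as long as this changes something. There are polynomially many windows, and each relation can shrink a bounded number of times. So this takes polynomial time. Reading each noun as the subterm which it names, (R1) and (R2) derive every sentence $\RR_Y(Y)$ obtained along the way. If the final $\RR_{\bar c}$ is disjoint from $N$, then (R3) derives $\phi'$.

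Otherwise, take $\sigma\in\RR_{\bar c}\cap N$. We show that $\Gamma$ is $N$-consistent, so that $\phi'$ does not follow. At the end of the process, $\RR_Z$ restricts onto $\RR_Y$ whenever $Y\subseteq Z$.

Case 1: (A) holds, with witness $\tau$. Since $\RR_{\bar c}$ is narrow, it contains $\tau$. So each $\RR_Y$ has nonempty $\tau$-part, with a closed greatest member $D_Y$. Restriction takes greatest members to greatest members. Thus Lemma~\ref{lem-local} applies.

Case 2: (B) holds. Each $\RR_Y$ has nonempty $\sigma$-part, so each $\Gamma_Y$ is $\sigma$-consistent. The collapsed model in (B) satisfies all of them, and hence satisfies $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-tri} and~\ref{thm-aux}]
The upper bounds in Theorem~\ref{thm-tri} follow from Lemmas~\ref{lem-covered} and~\ref{lem-complete} and Propositions~\ref{prop-npupper} and~\ref{prop-upper}. The lower bounds are Propositions~\ref{prop-np} and~\ref{prop-exp}.

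In Theorem~\ref{thm-aux}, condition (1) implies that all diagrams in all the sets $N$ are covered, and this implies (2). The subterm property gives a monotone polynomial-time bound, so (2) implies (3). Proposition~\ref{prop-mono} shows that (3) implies (1). All three conditions are therefore equivalent to the decidable covering condition, and the rules (R1)--(R3) can be computed.
\end{proof}

\section{Proof systems in the original syntax: Undecidability}\label{sec-undec}

To prove Theorem~\ref{thm-undec}, we attach a side condition to the four-place former of $\LL_2^+$. The resulting logic will have a finite proof system exactly when some substitution makes the side condition valid.

\subsection{The logics $\LL(\EE)$}

A \emph{rigid system} is a finite list of constraints $E_i\vdash u_i=v_i$, where each $E_i$ is a finite set of equations between first-order terms. A \emph{solution} is a ground substitution $\theta$ such that, for each $i$, the equation $u_i\theta=v_i\theta$ follows from the ground equations $E_i\theta$. Degtyarev and Voronkov~\cite{DV} proved that solvability is undecidable, for systems over finite signatures with a constant.

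Call a system \emph{pure} if its terms are built from variables alone by one binary symbol $\pair{\cdot,\cdot}$. Its solutions use this symbol and one constant $o$.

\begin{lemma}\label{lem-pure}
Solvability of pure systems is undecidable.
\end{lemma}
\begin{proof}
Take a system with function symbols $f_1,\dots,f_n$, among them a constant $a$. For a new variable $p$, put $\nu_0=p$ and $\nu_{j+1}=\pair{\nu_j,p}$. Let $\alpha_i=\pair{\nu_i,\nu_{n+1-i}}$. Encode variables as themselves, and put
\[
e(f_i(t_1,\dots,t_j))=\pair{\cdots\pair{\alpha_i,e(t_1)},\dots,e(t_j)} .
\]
Fix any ground value of $p$. The $\alpha_i$ are then distinct terms of equal size, so they freely generate an algebra under pairing. Hence $e$ is injective on ground terms. A code of a ground term cannot occur strictly inside an $\alpha_i$, by size, and it cannot be an $\alpha_i$ applied to too few arguments. So the occurrences of codes in $e(t)$ correspond to the occurrences of subterms in $t$. It follows that, for ground $E$ and $t$, rewriting $e(t)$ with $e(E)$ produces exactly the codes of the terms obtained by rewriting $t$ with $E$.

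Let $E_0=\{f_i(a,\dots,a)=a:i\leq n\}$. Every ground term equals $a$ under $E_0$. So the constraint $e(E_0)\vdash e(a)=z$ says exactly that $z$ is a code. Encode the given constraints, and add this one for each original variable $z$. The resulting pure system is solvable iff the original is.
\end{proof}

Fix a pure system $\EE$ with variables $\bar z$. The logic $\LL(\EE)$ has the term formers $\at{r}{x}$ and $\at{s}{x\ y}$. Read $\pair{x,y}$ as $\at{s}{x\ y}$, for one verb variable $s$, and read an equation as two inclusions. Let
\[
G(\bar z,s)=\bigwedge_i\Big(\bigwedge E_i\ \to\ u_i\subseteq v_i\Big).
\]
The sentence formers of $\LL(\EE)$ are $(\all{x}{y})$, $(\some{x}{y})$, the conditional (\ref{eq-cond}) with $n=1+2\max_i|E_i|$ hypotheses, and
\[
U:\qquad G(\bar z,s)\ \land\ \big((\all{a}{b})\lor(\some{x}{y})\big).
\]
Shorter conditionals are padded with trivial hypotheses. Let $\LL(\EE)^+$ have in addition the former
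\[
V:\qquad(\all{a}{b})\lor(\some{x}{y}).
\]
Both are Venn logics.

\subsection{Completeness for $\LL(\EE)^+$}

Write $(\no{x}{y})$ for the negation of $(\some{x}{y})$. A theory $\Gamma$ in $\LL(\EE)^+$ amounts to a set of $\mathsf{some}$-sentences and a set of \emph{implications}. Each implication concludes an inclusion, either from a set of inclusions or from one hypothesis $(\no{x}{y})$.

\paragraph{The canonical model}
Let $X$ be a finite set of terms, closed under subterms and containing those of $\Gamma$. Let $H$ be either a set of inclusions between terms of $X$, or a single hypothesis $(\no{c}{d})$ with $c,d\in X$. We define a relation $\leq$ on $X$. In the second case, $x\mathrel\#y$ abbreviates
\[
(x\leq c\text{ or }y\leq c)\quad\text{and}\quad(x\leq d\text{ or }y\leq d).
\]
In the first case, $x\mathrel\#y$ is always false. Let $\leq$ be the least preorder on $X$ such that:
\begin{enumerate}[(i)]
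\item It contains the inclusions in $H$.
\item It is closed under the implications of $\Gamma$, reading $\subseteq$ as $\leq$ and $\mathsf{no}$ as $\#$.
\item If $x_j\leq y_j$ for all $j$, then $\at{r}{\bar y}\leq\at{r}{\bar x}$.
\item If $x\mathrel\#x$, then $x\leq y$ for all $y$, and $y\leq\at{r}{\bar x}$ whenever $x$ is an entry of $\bar x$.
\end{enumerate}
The domain consists of the sets $\{t,u\}\subseteq X$ for which $t\mathrel\#u$ fails, allowing $t=u$. Let $|x|$ be the set of those $\{t,u\}$ with $t\leq x$ or $u\leq x$. Interpret a noun $p$ as $|p|$. Interpret $r$ as the union of the sets $|t|\times\prod_j|y_j|$, over all terms $t=\at{r}{\bar y}$ in $X$.

\begin{lemma}[Truth Lemma]\label{lem-horn}
For $x,y\in X$, we have $\sem x=|x|$. Moreover, the model satisfies $x\subseteq y$ iff $x\leq y$, and it satisfies $(\no{x}{y})$ iff $x\mathrel\#y$.
\end{lemma}
\begin{proof}
In the induction step for $t=\at{r}{\bar x}$, clearly $|t|\subseteq\sem t$. Let $e\in\sem t$. If $x_j\mathrel\#x_j$ for some $j$, then $e\in|t|$ by (iv). Otherwise $e$ is related to the tuple of singletons $\{x_j\}$. So $e\in|\at{r}{\bar y}|$ for some $\bar y$ with $x_j\leq y_j$ for all $j$, and $e\in|t|$ by (iii).

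If $x\leq y$, then $|x|\subseteq|y|$. For the converse, use (iv) if $x\mathrel\#x$, and the element $\{x\}$ otherwise. If $x\mathrel\#y$ fails, then $\{x,y\}\in|x|\cap|y|$. If it holds, then any $\{t,u\}\in|x|\cap|y|$ would have $t\mathrel\#u$.
\end{proof}

Thus the model satisfies $H$ and the implications of $\Gamma$. It satisfies all of $\Gamma$ unless $t\mathrel\#u$ for some $(\some{t}{u})\in\Gamma$.

\begin{lemma}\label{lem-plus}
$\LL(\EE)^+$ has a boundedly complete system with a monotone bound. Hence $\LL(\EE)$ has rank $1$.
\end{lemma}
\begin{proof}
Let $X$ be the set of subterms of the premises and conclusion, and suppose that $H$ has at most $n$ members. Represent $x\leq y$ by the sentence $H\to x\subseteq y$, which is a conditional or a $V$-sentence. Each step in the inductive definition of $\leq$ becomes a sound inference from a bounded number of such sentences and at most one member of $\Gamma$. These inferences are instances of finitely many sound rules.

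Suppose $\Gamma$ implies $H\to x\subseteq y$, where $H$ consists of inclusions. The canonical model satisfies $\Gamma$ and $H$, so $x\leq y$, and the conditional is derivable. An $\mathsf{all}$-sentence follows by one more rule from a conditional with trivial hypotheses.

For a conclusion $(\some{c}{d})$ or $(\all{x}{y})\lor(\some{c}{d})$, take $H=(\no{c}{d})$. If $t\mathrel\#u$ for some premise $(\some{t}{u})$, then that premise and two derived $V$-sentences yield the conclusion by a sound rule. Otherwise the canonical model satisfies $\Gamma$ and $H$. The conclusion must then be of the second kind, with $x\leq y$, so it is derivable.

Finally, one rule infers a $U$-sentence from its conjuncts. Apart from $\Gamma$ and the conclusion, these proofs use only conditionals and $V$-sentences on $X$. This gives the monotone bound. The last statement follows from Theorem~\ref{thm-aux}.
\end{proof}

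\begin{lemma}\label{lem-yes}
If $\EE$ is solvable, then $\LL(\EE)$ has a boundedly complete system.
\end{lemma}
\begin{proof}
Let $\theta$ be a solution. Turn $\bar z\theta$ into templates by replacing $o$ with $x$ and reading pairs as above. Equational reasoning is sound for operations on sets, so this makes $G$ valid. The corresponding instance of $U$ is equivalent to $(\all{a}{b})\lor(\some{x}{y})$. Use it in place of $V$ throughout the rules of Lemma~\ref{lem-plus}. In proofs and in the bound, instantiate its verb variable by one fixed verb.
\end{proof}

\subsection{No sound and complete system when $\EE$ is unsolvable}

\paragraph{The theories $\Gamma_h$}
Let $\Gamma_h$ contain $(\some{x_0}{x_0})$, $x_0\subseteq c$, $x_h\subseteq d$, and for $1\leq j\leq h$,
\[
w_j\subseteq c,\qquad w_j\subseteq d,\qquad x_{j-1}\subseteq\at{f_j}{\at{g_j}{w_j}},\qquad\at{f_j}{b}\subseteq x_j .
\]
All the nouns and verbs shown are distinct. We have $\Gamma_h\models\some{c}{d}$. Indeed, if $c$ and $d$ were disjoint, then each $w_j$ would be empty, and $\at{g_j}{w_j}$ would contain $b$. This would give $x_{j-1}\subseteq x_j$ for all $j$, so that $\emptyset\neq x_0\subseteq c\cap d$.

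\begin{lemma}\label{lem-noU}
If $\Gamma_h$ implies a $U$-sentence, then $\EE$ is solvable.
\end{lemma}
\begin{proof}
Define $\kappa(t)=o$ when $t$ is a noun or has the form $\at{r}{x}$, and define $\kappa\at{s}{x\ y}=\pair{\kappa x,\kappa y}$ for every $s$. Suppose $\Gamma_h\models G(\bar t,s)$. For each $i$, apply Lemma~\ref{lem-horn} with $H=E_i(\bar t)$, to get $u_i(\bar t)\leq v_i(\bar t)$. Both sides of each inclusion in $\Gamma_h$ are sent to $o$. So by induction on the definition of $\leq$, if $x\leq y$ then $\kappa x=\kappa y$ follows from $E_i(\kappa\bar t)$. Thus $\bar z\mapsto\kappa\bar t$ is a solution.
\end{proof}

\paragraph{The models $\MM_i$ and $\MM_i'$}
For $1\leq i\leq h$, let $\MM_i$ have domain $M=\{1,2,3,4,5\}$, with
\[
c=\{1,3\},\quad d=\{2,4\},\quad w_j=\emptyset,\quad
x_j=\begin{cases}\{1\}&j<i\\ \{2\}&j\geq i,\end{cases}\quad f_j=x_j\times M .
\]
All other nouns denote $M$, and all other verbs denote the full relation. Obtain $\MM_i'$ by adding $5$ to $c$, $d$, and $w_i$, adding $(1,1)$ to $f_i$, and setting $g_i=\{1\}\times M$. In $\MM_i'$ we have $\at{f_i}{\at{g_i}{w_i}}=\{1,2\}$ and $\at{f_i}{b}=\{2\}$. It follows that $\MM_i'\models\Gamma_h$. On the other hand, $c$ and $d$ are disjoint in $\MM_i$.

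Say that a term \emph{touches} $i$ if it is $w_i$, or has the form $\at{f_i}{t}$, $\at{g_i}{t}$, or $\at{f_j}{w_i}$. However long a term is, it touches at most two indices.

\begin{lemma}\label{lem-agree}
If $t$ and $u$ do not touch $i$, then $\MM_i$ and $\MM_i'$ agree on $(\all{t}{u})$. They also agree on $(\some{t}{u})$, unless $\{t,u\}=\{c,d\}$.
\end{lemma}
\begin{proof}
In both models, the only empty terms are among the nouns $w_j$. For $j\neq i$, the term $\at{f_j}{t'}$ denotes $M$ if $t'$ is empty, and $x_j$ otherwise. So a term which does not touch $i$, other than $c$ and $d$, has the same value in both models. This value is $\emptyset$, $\{1\}$, $\{2\}$, or $M$. Adding $5$ to $c$ and $d$ changes no inclusion or disjointness among these six sets, except for the disjointness of $c$ and $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-undec}]
By Lemmas~\ref{lem-pure}, \ref{lem-plus}, and~\ref{lem-yes}, it remains to show that $\LL(\EE)$ has no sound and complete system when $\EE$ is unsolvable. Suppose that it has one, whose rules have at most $k$ premises. Take $h>2k(2n+2)$, and a proof of $(\some{c}{d})$ from $\Gamma_h$. Choose a smallest subproof ending in $(\some{c}{d})$ or $(\some{d}{c})$. Neither sentence is in $\Gamma_h$, so this subproof ends with a rule.

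The premises of that rule follow from $\Gamma_h$. By Lemma~\ref{lem-noU}, none is a $U$-sentence, so each has at most $2n+2$ arguments. Hence some index $i$ is touched by no argument of any premise. The premises hold in $\MM_i'$. By Lemma~\ref{lem-agree} and the choice of the subproof, they hold in $\MM_i$. The conclusion fails there, contradicting soundness.
\end{proof}

\section{Removing the sentence former $(\mathsf{all}\ x\ y)$}

We prove Theorem~\ref{thm-noall} in two steps. First we represent a problem $A\in\NP$ by ground instances of finitely many quantifier-free formulas. Then we turn these formulas into Venn formers.

\begin{proof}[Proof of Theorem~\ref{thm-noall}]
Let $w\mapsto F_w$ be a polynomial-time reduction from $A$ to $3$-SAT. Write strings, numbers, clauses, and lists as first-order ground terms. The usual simulation of a Turing machine by definite clauses on its configurations gives a finite program whose derivable $\mathrm{Run}$-atoms are exactly the atoms $\mathrm{Run}(w,F_w)$. The ground instances needed to derive $\mathrm{Run}(w,F_w)$ can be listed in polynomial time. We let the machine begin by reading its whole input, so that all of this remains true when new constants are added to the signature.

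For each of the eight patterns of signs, let $C$ be the term for the clause with those signs on the variables numbered $i,j,k$. Add the formula
\begin{gather*}
\big(\mathrm{Run}(w,C{::}L)\to\mathrm{Run}(w,L)\big)\ \land{}\\
\big(\mathrm{Run}(w,C{::}L)\land\mathrm{Run}(w,\mathrm{nil})\to\pm T(w,i)\lor\pm T(w,j)\lor\pm T(w,k)\big),
\end{gather*}
with the same signs. Here $w,L,i,j,k$ are first-order variables, and $C{::}L$ is the list with head $C$ and tail $L$. Finally, conjoin to each formula, including each program clause, a \emph{tag}: a predicate of its own, applied to all its variables.

Given a finite set $\Gamma$ of ground instances, compute the least model of the program clauses, the first conjuncts above, and the tags. If it contains $\mathrm{Run}(w,\mathrm{nil})$, then the instances for all successive clauses of $F_w$ are present, and they impose exactly $F_w$ on the atoms $T(w,\cdot)$. If it does not, they impose nothing on these atoms. So $\Gamma$ is satisfiable iff $w\in A$ for every $w$ such that $\mathrm{Run}(w,\mathrm{nil})$ is derived. Because of the tags, $\Gamma$ implies an instance $\psi$ iff $\psi\in\Gamma$ or $\Gamma$ is unsatisfiable. Conversely, from $w$ we can list a set $\Gamma$ which derives $\mathrm{Run}(w,\mathrm{nil})$ for this $w$ alone. Hence the implication problem is polynomial-time Turing equivalent to $A$.

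Now take the term formers of Section~\ref{sec-undec}, and write $\pair{x,y}$ for $\at{s}{x\ y}$. Number the function and predicate symbols $f_1,f_2,\dots$. With $p$ and $\nu_i$ as in Lemma~\ref{lem-pure}, encode variables as themselves, and put
\[
e(f_i(t_1,\dots,t_j))=\pair{\nu_i,\pair{e(t_1),\dots\pair{e(t_j),p}\cdots}} .
\]
Replace each atom $B$ by $(\some{t}{\pair{t,t}})$, where $t=\pair{p,e(B)}$. Each of our formulas becomes a Venn former. For fixed values of $p$ and $s$, the encoded operations are injective, have disjoint ranges, and increase size. They therefore make the set of all terms a free algebra, whose generators serve as new constants. Different values of $(p,s)$ give disjoint sets of atoms, and so independent problems of the kind solved above.

It remains to realize an arbitrary truth assignment to finitely many of these atoms. Let $X$ be the set of their subterms. For $u\in X$, let $|u|$ contain a private point $\hat u$, and the set $\{t,\pair{t,t}\}$ for each true atom $(\some{t}{\pair{t,t}})$ having $u$ as an argument. The domain is the union of the sets $|u|$. Interpret nouns and verbs from these sets as in the canonical model of Section~\ref{sec-undec}. Evaluating at the private points shows by induction that $\sem u=|u|$. So exactly the chosen atoms are true.
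\end{proof}

\section{Open problems}

The auxiliary systems of Theorem~\ref{thm-aux} are complete for the original logic. We have not shown that they can always be made complete for their new sentences too, as happens for $\LL_2^+$ and $\LL(\EE)^+$. The proofs of Theorems~\ref{thm-undec} and~\ref{thm-noall} use verbs with two objects, and we leave open whether these theorems hold with transitive verbs alone. We also leave open whether ranks $2$ and $3$ can be distinguished effectively.

\end{document}
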